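# Private graph approximation from one convex program and one Poisson sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Upadhyay and Zou showed that a weighted graph with $n$ vertices, $m$ edges and maximum unweighted degree $\Delta$ can be released privately with spectral error $\tilde O(\Delta/\varepsilon)$, and with cut error $\tilde O(\sqrt{mn}/\varepsilon)$. They also showed that the cut bound is optimal. We give short, self-contained proofs of these results, with fewer logarithmic factors. Earlier efficient algorithms for the cut bound run a private iterative optimizer. Ours solves one convex program and takes one Poisson sample of the solution. Privacy and accuracy both follow from the first-order optimality condition. The same condition also gives spectral error $\tilde O(\sqrt\Delta/\varepsilon)$ under approximate privacy.

## 1. Results and prior work

Let $n\ge3$ and $N=\binom n2$. A *graph* is a vector $w\in\mathbb R_{\ge0}^N$ indexed by the pairs $p=\{u,v\}\subseteq[n]$. Its edges are its nonzero coordinates. We write $m$ for the number of edges and $\Delta$ for the largest number of edges at a vertex.

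For $z\in\mathbb R^N$, let $A_z$ be its adjacency matrix and $L_z$ its Laplacian. For disjoint $S,T\subseteq[n]$ put
$$z(S,T)=\sum_{u\in S,\,v\in T}z_{uv},\qquad \|z\|_\square=\max_{S\cap T=\emptyset}|z(S,T)|.$$
The spectral norm is $\|\cdot\|$, and logarithms are natural.

An algorithm $\mathcal A$ is *$(\varepsilon,\delta)$-private* if $\Pr[\mathcal A(w)\in\mathcal O]\le e^\varepsilon\Pr[\mathcal A(w')\in\mathcal O]+\delta$ for every event $\mathcal O$ and all graphs $w,w'$ that differ in one coordinate by at most 1. Our upper bounds hold even when all $w,w'$ with $\|w-w'\|_1\le1$ count as neighbours.

The two main theorems of Liu, Upadhyay and Zou [LUZ] are contained in the following three statements.

**Theorem A (spectrum).** Let $\varepsilon>0$ and $0<\beta<1$. There is a polynomial-time $(\varepsilon,0)$-private algorithm that outputs a graph $\hat w$ such that, with probability at least $1-\beta$,
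$$\|L_w-L_{\hat w}\|\le \frac{4\Delta}{\varepsilon}\log\frac{n^2}{\beta}.$$

**Theorem B (cuts).** Let $0<\varepsilon\le1$ and $0<\delta,\beta<1$. There is a polynomial-time $(\varepsilon,\delta)$-private algorithm that outputs a graph $\hat w$ such that, with probability at least $1-\beta-e^{-n}$,
$$\|w-\hat w\|_\square=O\Big(\frac{\sqrt{mn\log n}}{\varepsilon}\,\log\frac{n}{\beta\delta}\Big).$$

**Theorem C (lower bound).** Let $0<\varepsilon\le1$ and $n\le m\le N$. Suppose an $(\varepsilon,\delta)$-private algorithm achieves $\|w-\hat w\|_\square\le\alpha$ with probability at least $1-\beta$ on every graph with $m$ edges. Then
$$\alpha\ge\frac{\sqrt{mn}}{320\,\varepsilon}\Big(1-\beta-\delta'-\frac{16}m\Big),\qquad\text{where }\delta'=\frac{e-1}{e^\varepsilon-1}\,\delta .$$

The algorithms are not given $m$, $\Delta$, or a bound on the weights. The upper bounds in [LUZ] are $O(\Delta\log^2 n/\varepsilon)$ and, for $1/n\le\varepsilon<1/2$, $O(\sqrt{mn}\log^3(n/\delta)/\varepsilon)$. Theorems A and B with $\beta=n^{-\Theta(1)}$ improve both. Section 5 compares the lower bounds.

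### Known proofs

The difficult statement is Theorem B. The proof in [LUZ] uses a "topology sampler" to reduce to graphs with small weights. It then invokes the private mirror descent theorem of Eliáš, Kapralov, Kulkarni and Lee [EKKL]. The lower bound in [LUZ] is also a reduction to [EKKL].

The topology sampler can be replaced by thresholding noisy weights. This device appears in [CPST] and is applied to graphs in [LUZ2, E+, LM]. It gives Theorem A at once, and I claim no novelty for that step.

The simplest earlier proof of Theorem B that I know is therefore thresholding followed by [EKKL]. That algorithm repeatedly solves a log-determinant-regularized semidefinite program and releases a Gaussian vector with the solution as covariance. Its analysis needs stability of the solution, privacy of Gaussians with differing covariances, bounds on the stochastic gradients, convergence of stochastic mirror descent, and advanced composition.

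Recent work allows a relative error $\gamma$ in addition to the additive error [F+, E+, LM]. The best result, due to Liu and Meng [LM], has additive error $O(n\log n/(\varepsilon\gamma))$ for inverse-polynomial parameters. Applied after thresholding with $\gamma\asymp\sqrt{n/m}$, it beats Theorem B by a factor $\sqrt{\log n}$. These algorithms keep the iteration and the Gaussian samples and add further machinery.

### What is new

We remove the iteration. An exponential penalty added to the semidefinite program makes a single solution define a graph $h$ that is close to the input in every cut. This graph is so stable that a Poisson sample of it is already private.

The regularizer, and the idea that it gives stability, come from [EKKL]. The exponential form of $h$ is that of multiplicative weights [HR]. Proving stability by comparing optimality conditions is standard; see [CMS]. Of the five ingredients listed above only stability remains, and it takes a few lines. The only privacy facts we import are the Laplace mechanism, post-processing and basic adaptive composition [DR].

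We also prove Theorem C directly. Section 6, which is not needed for Theorems A–C, replaces $\Delta$ by $\sqrt\Delta$ in the spectral bound when $\delta>0$.

## 2. Thresholding and Theorem A

Fix $\tau>0$. Let $Z_p$ be independent Laplace variables of scale $1/\varepsilon$, and put
$$b_p=\max\{0,\ w_p+Z_p-\tau\}.\tag{1}$$
The graph $b$ is $(\varepsilon,0)$-private, since it post-processes the Laplace mechanism. We have $w_p-b_p=\min\{w_p,\tau-Z_p\}$ and $\Pr[|Z_p|>\tau]=e^{-\varepsilon\tau}$. So, except with probability $Ne^{-\varepsilon\tau}$,
$$0\le w_p-b_p\le\min\{w_p,2\tau\}\quad\text{for all }p.\tag{2}$$

**Proof of Theorem A.** Take $\tau=\varepsilon^{-1}\log(n^2/\beta)$ and output $b$. Under (2), every row of the symmetric matrix $L_{w-b}$ has $\ell_1$-norm at most $4\tau\Delta$. Hence $\|L_{w-b}\|\le4\tau\Delta$. ∎

For cuts, it remains to release the residual $(w-b)/(2\tau)$. By (2), it has weights in $[0,1]$ and total weight at most $m$.

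## 3. Releasing a graph with weights in $[0,1]$

### The mechanism

Let $\mathcal E$ be the set of positive semidefinite $2n\times2n$ matrices with unit diagonal. For a symmetric $2n\times 2n$ matrix $X$, define $\bar X\in\mathbb R^N$ by
$$\bar X_{uv}=\tfrac12(X_{u,n+v}+X_{v,n+u}).$$

> **Sample$(r,\lambda)$**, for $r\in[0,1]^N$ and $\lambda\ge1$. Let $X$ maximize
> $$F(X)=\langle r,\bar X\rangle-\frac1{\lambda n}\sum_p e^{\lambda\bar X_p}+\lambda\log\det X$$
> over $\mathcal E$. Put $h_p=e^{\lambda\bar X_p}/n$. Output the graph $k$ with independent weights $k_p\sim\mathrm{Poisson}(h_p)$.

The set $\mathcal E$ is compact and convex. The function $F$ is strictly concave on its positive definite members and tends to $-\infty$ at the singular ones. So the maximizer exists, is unique, and is positive definite. We may therefore differentiate at $X$ in any direction that preserves the diagonal:
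$$\langle r-h,\bar D\rangle+\lambda\operatorname{tr}(X^{-1}D)=0\quad\text{for every symmetric $D$ with zero diagonal.}\tag{$\star$}$$
Each of the next two lemmas comes from one choice of $D$.

**Lemma 1 (fit).** $\ \|r-h\|_\square\le4\lambda n+(2\|r\|_1\log n+n)/\lambda$.

*Proof.* Given disjoint $S,T$ and a sign, let $y=(\mathbf 1_S,\pm\mathbf 1_T)\in\mathbb R^{2n}$. Let $Y\in\mathcal E$ be $yy^\top$ with its zero diagonal entries raised to 1. Take $D=Y-X$ in $(\star)$. Since $\operatorname{tr}(X^{-1}Y)\ge0$,
$$\pm\tfrac12(r-h)(S,T)=\langle r-h,\bar Y\rangle\le2\lambda n+\langle r-h,\bar X\rangle=2\lambda n+\frac1\lambda\sum_p(r_p-h_p)\log(nh_p).$$
For every real $\nu\ge1$,
$$(r_p-h_p)\log(\nu h_p)\le r_p\log\nu+1/\nu.\tag{3}$$
Indeed, the left side is positive in only two cases. If $1/\nu<h_p<r_p\le 1$, it is at most $r_p\log\nu$. If $r_p<h_p<1/\nu$, it is at most $h_p\log\frac1{\nu h_p}\le1/\nu$. Now sum (3) over $p$ with $\nu=n$, and use $N/n\le n/2$. ∎

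**Lemma 2 (stability).** Let $\|r-r'\|_1\le\eta$. Let $h,h'$ be the corresponding graphs for the same $\lambda$, and put $\ell_p=\log(h_p/h'_p)$. Then
$$\|\ell\|_\infty\le\eta\qquad\text{and}\qquad\langle h-h',\ell\rangle\le\eta^2/4.$$

*Proof.* Let $X,X'$ be the maximizers and take $D=X-X'$, so that $\ell=\lambda\bar D$. Subtract the two instances of $(\star)$, multiply by $\lambda$, and use $X'^{-1}-X^{-1}=X'^{-1}DX^{-1}$. This gives
$$\langle r-r',\ell\rangle=\langle h-h',\ell\rangle+\lambda^2\|B\|_F^2,\qquad B=X^{-1/2}DX'^{-1/2},$$
where $\|\cdot\|_F$ is the Frobenius norm. Since $X$ and $X'$ have unit diagonal, the rows of $X^{1/2}$ and the columns of $X'^{1/2}$ are unit vectors. Hence every entry of $D=X^{1/2}BX'^{1/2}$ has absolute value at most $\|B\|_F$. Thus $\|\ell\|_\infty\le\lambda\|B\|_F$, and
$$\langle h-h',\ell\rangle\le\eta\|\ell\|_\infty-\|\ell\|_\infty^2\le\eta^2/4.$$
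The left side is nonnegative term by term, which also forces $\|\ell\|_\infty\le\eta$. ∎

### The Poisson sample

One tail bound gives both privacy and accuracy. If $\|a\|_\infty\le1$, then
$$\log\mathbb E\,e^{\langle k-h,a\rangle}=\sum_ph_p(e^{a_p}-1-a_p)\le\sum_ph_pa_p^2.\tag{4}$$
By Markov's inequality,
$$\Pr\Big[\langle k-h,a\rangle>t+\sum_ph_pa_p^2\Big]\le e^{-t}.\tag{5}$$

**Lemma 3 (privacy).** Let $\|r-r'\|_1\le\eta$ with $0<\eta\le1$. Let $P,P'$ be the laws of Sample$(r,\lambda)$ and Sample$(r',\lambda)$. Then, for every event $\mathcal O$ and every $0<\delta<1$,
$$P(\mathcal O)\le e^{\eta\log(e/\delta)}P'(\mathcal O)+\delta .$$

*Proof.* We have $h_p-h'_p=h'_p(e^{\ell_p}-1)\ge h'_p\ell_p$. So Lemma 2 gives
$$\log\frac{P(k)}{P'(k)}=\sum_p(k_p\ell_p-h_p+h'_p)\le\langle k-h',\ell\rangle\le\langle k-h,\ell\rangle+\eta^2/4.$$
Since $|\ell_p|\le1$, we also have $(h_p-h'_p)\ell_p=h_p(1-e^{-\ell_p})\ell_p\ge h_p\ell_p^2/2$. By Lemma 2, the vector $a=\ell/\eta$ therefore satisfies $\|a\|_\infty\le1$ and $\sum_ph_pa_p^2\le1/2$. By (5), outside a set of $P$-probability at most $\delta$,
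$$\log\frac{P(k)}{P'(k)}\le\eta\Big(\log\frac1\delta+\frac12\Big)+\frac{\eta^2}4\le\eta\log\frac e\delta.$$
Sum $P(k)$ over the points of $\mathcal O$ outside that set. ∎

**Lemma 4 (accuracy).** If $\|r\|_1\log n\le\lambda^2n$, then $\|r-k\|_\square\le18\lambda n$ with probability at least $1-e^{-n}$.

*Proof.* Lemma 1 gives $\|r-h\|_\square\le7\lambda n$. In particular $h(S,T)\le\|r\|_1+7\lambda n\le8\lambda^2n$. Apply (5) with $t=3n$, taking $a=\pm1/\lambda$ on the pairs between $S$ and $T$ and $a=0$ elsewhere. Except with probability $e^{-3n}$,
$$\pm(k-h)(S,T)\le3\lambda n+h(S,T)/\lambda\le11\lambda n.$$
There are $2\cdot3^n\le e^{2n}$ choices of $S$, $T$ and the sign. A union bound finishes the proof. ∎

## 4. Proof of Theorem B

Put $\Lambda=\log(n^2/(\beta\delta))$ and $\tau=\Lambda/\varepsilon$.

1. Compute $b$ by (1). Let $r$ be $(w-b)/(2\tau)$ with each coordinate clipped to $[0,1]$.
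2. Draw a fresh Laplace variable $Z_0$ of scale $1/\varepsilon$, and put $R=\min\{N,\ \|r\|_1+(\tau+Z_0)/(2\tau)\}$.
3. If $R\le n$, output $b$. Otherwise put $\lambda=\sqrt{(R/n)\log n}\ge1$, draw $k=\text{Sample}(r,\lambda)$, and output $b+2\tau k$.

**Privacy.** The graph $b$ is $(\varepsilon,0)$-private. For fixed $b$, neighbouring inputs give residuals $r,r'$ within $\ell_1$-distance $\eta=1/(2\tau)\le1$. So $R$ is $(\varepsilon,0)$-private given $b$. For fixed $b$ and $R$, step 3 is $(\varepsilon,\delta)$-private by Lemma 3, because $\eta\log(e/\delta)\le\varepsilon$. By basic composition the algorithm is $(3\varepsilon,\delta)$-private. Run it with $\varepsilon/3$ in place of $\varepsilon$.

**Accuracy.** Except with probability $(N+1)e^{-\Lambda}\le\beta$, both (2) and $|Z_0|\le\tau$ hold. Then
$$w=b+2\tau r,\qquad\|r\|_1\le m,\qquad\|r\|_1\le R\le m+1.$$
If $R\le n$, the error is at most $2\tau\|r\|_1\le2\tau\min\{m,n\}\le2\tau\sqrt{mn}$. Otherwise $R\le2m$ and Lemma 4 applies. Except with probability $e^{-n}$, the error is then
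$$2\tau\|r-k\|_\square\le36\tau\lambda n\le36\tau\sqrt{2mn\log n}.$$

**Running time.** As in [LUZ], we allow real arithmetic and exact Laplace samples. We must check that an approximate maximizer of $F$ suffices.

Taking $D=I-X$ in $(\star)$ and using (3) gives $\operatorname{tr}X^{-1}\le2n+N\log n+n/2\le n^3$. So we may optimize over $\{X\in\mathcal E:X\succeq n^{-3}I\}$. Within the symmetric matrices of unit diagonal, this set contains the Frobenius ball of radius $1/2$ about $I$. On this set $F$ has Lipschitz constant $\mathrm{poly}(n)\,e^\lambda$. It is also $(2n)^{-2}$-strongly concave, because $X\preceq2nI$.

The ellipsoid method [GLS] therefore finds $h$ to $\ell_1$-error $\zeta$ in time $\mathrm{poly}(n,\lambda,\log(1/\zeta))$. Here $\lambda\le n$, and the Poisson rates are at most $\mathrm{poly}(n)$ by Lemma 1.

An $\ell_1$-error $\zeta$ in the rates changes the law of $k$ by at most $\zeta$ in total variation. This adds at most $(1+e^\varepsilon)\zeta\le4\zeta$ to $\delta$, and at most $\zeta$ to $\beta$. So it suffices to halve $\beta$ and $\delta$ and take $\zeta=\beta\delta/8$. ∎

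## 5. Proof of Theorem C

We use a reconstruction argument in the style of Dinur and Nissim [DN]. Random signs are used in a similar way in [LM].

Let $d=\lfloor m/n\rfloor$, so that $m/(2n)\le d\le n/2$. Split the vertices into a set $U$ of size $d$ and its complement $W$. The number $s=d(n-d)$ of pairs in $U\times W$ satisfies $m/4\le s\le m$ and $s/\sqrt d\ge\sqrt{mn/8}$.

**Cuts control the weights on $U\times W$.** For independent uniform signs $\xi_u$, Khintchine's inequality states that $\|a\|_2\le\sqrt3\,\mathbb E|\sum_u\xi_ua_u|$. (It follows from Hölder's inequality and $\mathbb E(\sum_u\xi_ua_u)^4\le3\|a\|_2^4$.) Together with Cauchy–Schwarz, it gives for every $z\in\mathbb R^N$
$$\sum_{v\in W}\sum_{u\in U}|z_{uv}|\le\sqrt{3d}\ \mathbb E\sum_{v\in W}\Big|\sum_{u\in U}\xi_uz_{uv}\Big|\le4\sqrt{3d}\,\|z\|_\square\le 7\sqrt d\,\|z\|_\square.\tag{6}$$
For the second inequality, split $U$ by the sign of $\xi_u$ and $W$ by the sign of the inner sum. This writes the sum over $v$ as a signed sum of four values $z(S,T)$.

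**Decoding.** Fix a unit-weight graph $w^0$ with exactly $m$ edges, including all of $U\times W$. Let $g=\lfloor1/\varepsilon\rfloor\ge1/(2\varepsilon)$. Run the algorithm on $w=w^0+g\sigma$, where $\sigma$ is uniform in $\{0,1\}^{U\times W}$.

Guess each bit $\sigma_p$ by rounding $\hat w_p$ to the nearer of $1$ and $1+g$. Let $H$ be the number of wrong guesses. A wrong guess requires $|w_p-\hat w_p|\ge g/2$. So (6) gives
$$\Pr[H\le t]\ge1-\beta,\qquad t=28\,\varepsilon\alpha\sqrt d.$$

**Privacy limits decoding.** Flipping $\sigma_p$ takes $g$ steps between neighbouring graphs. Applying the definition of privacy $g$ times gives a factor $e^{g\varepsilon}\le e$ and an additive term $\delta\sum_{i<g}e^{i\varepsilon}\le\delta'$. For a fixed output, the flip turns a right guess at $p$ into a wrong one and raises $H$ by one. The flip also preserves the law of $\sigma$. Hence
$$\Pr[H\le t,\ p\text{ right}]\le e\Pr[H\le t+1,\ p\text{ wrong}]+\delta'.$$
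Adding $\Pr[H\le t,\ p\text{ wrong}]$ to both sides gives
$$1-\beta\le4\Pr[H\le t+1,\ p\text{ wrong}]+\delta'.$$
The probabilities on the right sum over $p\in U\times W$ to $\mathbb E[H\mathbf 1_{H\le t+1}]\le t+1$. Averaging over $p$ therefore gives
$$1-\beta-\delta'\le\frac{4(t+1)}s\le\frac{320\,\varepsilon\alpha}{\sqrt{mn}}+\frac{16}m.\qquad∎$$

**Comparison with [LUZ].** Their bound is $\Omega((1-c)\sqrt{mn}/\varepsilon)$ with $c=9\delta'/\beta$. For $\beta\le0.9$ we have $1-\beta-\delta'\ge(1-c)/10$, so Theorem C gives their bound as $n\to\infty$. Their introduction states the bound with $c=9\delta'$, which follows in the same way.

Some restrictions on the parameters are implicit in their statement. Publishing $w$ with probability $\delta$ is private and has no error when it succeeds. For $m\ll n/\log^2n$, thresholding alone has error $2\tau m\ll\sqrt{mn}/\varepsilon$.

The bound also applies, up to a factor 2, to algorithms that answer all cut queries without producing a graph. Post-process the answers into any vector that agrees with them to within $\alpha$.

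## 6. A by-product: spectral error $\tilde O(\sqrt\Delta/\varepsilon)$

[LUZ] ask to close the gap between their $\tilde O(\Delta)$ spectral bound and a square-root lower bound. The best intermediate bound I know is $\tilde O((n\Delta)^{1/4})$ for unweighted graphs and constant $\varepsilon$, with refinements in some ranges [F+]. Our mechanism gives the optimal power of $\Delta$ under approximate privacy.

**Theorem D.** Let $0<\varepsilon\le1$ and $0<\delta,\beta<1$. There is a polynomial-time $(\varepsilon,\delta)$-private algorithm that outputs a graph $\hat w$ such that, with probability at least $1-\beta$,
$$\|L_w-L_{\hat w}\|=O\Big(\frac{\sqrt{\Delta+1}}{\varepsilon}\log^2\frac n{\beta\delta}\Big).$$

*Proof.* Keep $\Lambda,\tau,b,r,Z_0$ from Section 4, and write $\deg$ for weighted degree. Now let $R$ be $\max_u\deg_r(u)+(\tau+Z_0)/(2\tau)$, clipped to $[1,n]$. Put $\lambda=\sqrt{R\Lambda}$ and $k=\text{Sample}(r,\lambda)$. Also release the degrees of $w$ with Laplace noise of scale $2/\varepsilon$, as a diagonal matrix $Q$. As before, this takes polynomial time and is $(4\varepsilon,\delta)$-private, and we rescale $\varepsilon$.

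Except with probability $(N+1+n)e^{-\Lambda}$, we have $w=b+2\tau r$ and $\max_u\deg_r(u)\le R\le\Delta+1$, and every degree error is at most $2\tau$. Assume this. Then $\deg_r(u)\log n\le\lambda^2$ for all $u$.

*The fit.* Let
$$K=\begin{pmatrix}0&A_{r-h}\\A_{r-h}&0\end{pmatrix},\qquad\theta_u=\sum_{v\ne u}(r_{uv}-h_{uv})\log(nh_{uv}).$$
Since $\operatorname{tr}(KD)=4\langle r-h,\bar D\rangle$, condition $(\star)$ says that $\Gamma=K+4\lambda X^{-1}$ is diagonal. By uniqueness, $X$ is invariant under swapping the two halves of its index set. So $X_{u,n+v}=\bar X_{uv}$ for $u\ne v$, and
$$\Gamma_{n+u,n+u}=\Gamma_{uu}=(\Gamma X)_{uu}=4\lambda+\theta_u/\lambda.$$
By (3), $\theta_u\le\lambda^2+1\le2\lambda^2$. Thus $K\preceq\Gamma\preceq6\lambda I$, which means $\|A_{r-h}\|\le6\lambda$.

Also $\Gamma_{uu}=4\lambda(X^{-1})_{uu}>0$, so $\theta_u>-4\lambda^2$. Summing (3) with $\nu=n/e$ over the pairs containing $u$ gives
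$$\deg_h(u)\le\deg_r(u)\log n+e-\theta_u\le8\lambda^2.$$

*The sample.* We use Tropp's bound [T, Theorem 3.6]. For independent random symmetric matrices $M_p$, the largest eigenvalue of $\sum_pM_p$ is at least $t$ with probability at most
$$e^{-t}\operatorname{tr}\exp\Big(\sum_p\log\mathbb Ee^{M_p}\Big).$$
Take $M_p=\pm(k_p-h_p)A_p/\sqrt R$, where $A_p$ is the adjacency matrix of the single edge $p$. The eigenvalues of $A_p$ lie in $\{0,\pm1\}$. Applying (4) on each eigenspace gives
$$\sum_p\log\mathbb Ee^{M_p}\preceq\frac1R\sum_ph_pA_p^2=\frac1R\operatorname{diag}(\deg_h)\preceq8\Lambda I.$$
Taking $t=10\Lambda$ shows that $\|A_{k-h}\|\le10\Lambda\sqrt R$, except with probability $2ne^{-2\Lambda}\le e^{-\Lambda}$. The total failure probability is at most $(N+n+2)e^{-\Lambda}\le\beta$.

*The output.* The released matrix $\tilde L=Q-A_{b+2\tau k}$ satisfies
$$\|L_w-\tilde L\|\le2\tau\big(1+6\lambda+10\Lambda\sqrt R\big)=O\big(\tau\Lambda\sqrt{\Delta+1}\big).$$
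As in [F+], solve a semidefinite program to find a graph $\hat w$ that minimizes $\|L_{\hat w}-\tilde L\|$ to within 1. Since $w$ is feasible, $\|L_w-L_{\hat w}\|\le2\|L_w-\tilde L\|+1$. ∎

Theorem D is optimal up to the logarithms. Apply Theorem C to weighted complete graphs on $\Delta+1$ of the vertices. For disjoint $S,T$ among these vertices, $|z(S,T)|=|\mathbf 1_S^\top L_z\mathbf 1_T|\le(\Delta+1)\|L_z\|$. So spectral error $\Omega(\sqrt\Delta/\varepsilon)$ is necessary when $\Delta$ is large, $\beta\le1/2$ and $\delta\le\varepsilon/10$.
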